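\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gd}{\mathbf{Graph}_d}

\title{A short proof of the Elek--Lippner Regularity Lemma for
bounded degree graphs\footnote{AMS Subject Classification:
Primary 05C99, Secondary 05C81}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, with explicit constants, that bounded degree
graphs split into quasihomogeneous parts and that statistically close graphs
have close splittings. The parts are obtained by rounding a discrete heat flow.
\end{abstract}

\section{Introduction}

We begin with the notation of Elek and Lippner \cite{EL}. An integer $d\geq 1$
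is fixed. All graphs are finite and simple, with degrees at most $d$, and $\Gd$
is the class of connected ones. We write $G[S]$ for the subgraph spanned by
$S\subset V(G)$. The ball $B_r(G,x)$ is the subgraph spanned by the vertices
within distance $r$ of $x$, rooted at $x$. Such balls fall into a finite set
$U^{r,d}$ of rooted isomorphism types.

List the disjoint union of the sets $U^{r,d}$, $r\geq1$, as
$\alpha_1,\alpha_2,\dots$, with $\alpha_j$ coming from $U^{r_j,d}$. Let
$p_G(\alpha_j)$ be the proportion of vertices $x$ with
$B_{r_j}(G,x)\cong\alpha_j$. The {\bf statistical distance} of two non-empty
graphs, connected or not, is
\[d_s(G,H)=\sum_{j=1}^\infty 2^{-j}\,|p_G(\alpha_j)-p_H(\alpha_j)|.\]

\begin{defin}
A graph $G$ is $(\ep,\lambda,\delta)$-quasihomogeneous if
$d_s(G,G[S])\leq\delta$ whenever $|S|\geq\lambda|V(G)|$ and at most $\ep|V(G)|$
edges join $S$ to $V(G)\setminus S$.
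\end{defin}

Thus a large set that is cheap to cut off must have nearly the same local
statistics as the whole graph. In the following theorem this property plays the
role that quasirandomness of pairs plays in Szemer\'edi's Regularity Lemma.

\begin{theorem}[Elek--Lippner \cite{EL}]\label{mainthm}
Given $\delta,\lambda>0$, there are positive integers $K,N$ and a number
$0<\ep<\delta$ with the following properties.
\begin{enumerate}
\item[(a)] Every $G\in\Gd$ on at least $N$ vertices has a {\bf good partition}.
This means that the deletion of at most $\delta|E(G)|$ edges leaves a
vertex-disjoint union $G_1\cup\dots\cup G_K\cup G_\emptyset$ in which
\begin{itemize}
\item $G_\emptyset$ has no edges and has fewer than $\delta|V(G)|$ vertices,
\item each non-empty $G_i$ has more than $\frac{\delta^2}{10dK}|V(G)|$ vertices,
\item each non-empty $G_i$ is $(\ep,\lambda,\delta)$-quasihomogeneous.
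\end{itemize}
\item[(b)] For every $\sigma>0$ there is $\tau>0$ such that any $G,H\in\Gd$ on
at least $N$ vertices with $d_s(G,H)<\tau$ have good partitions that match as
follows. For each $1\leq i\leq K$, either $G_i$ and $H_i$ are both empty, or
both are non-empty and
\[d_s(G_i,H_i)<\sigma,\qquad
\left|\frac{|V(G_i)|}{|V(G)|}-\frac{|V(H_i)|}{|V(H)|}\right|<\sigma.\]
\end{enumerate}
\end{theorem}

The proof in \cite{EL} passes to graph limits and uses the Farrell--Varadarajan
Ergodic Decomposition Theorem together with Borel colorings. Part (a) was found
independently by Angel and Szegedy (see \cite{EL} and
\cite[Section 5.5]{Lsurvey}), and an elementary treatment of such decompositions
is given by Lov\'asz \cite[Chapter 21]{Lbook}. Fichtenberger, Peng and Sohler
\cite[Theorem 5.1]{FPS} proved a related partition theorem by repeatedly
removing sets of small expansion. As far as we know, these elementary arguments
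do not address part (b). There is an obstacle: a sparse cut of $G$ need not have
any counterpart in $H$, however small $d_s(G,H)$ is.

We obtain both parts from one construction. Label each vertex by the indicator
vector of its ball types, average the labels over neighbors a bounded number of
times, and round them to a grid. The parts are the classes of equal rounded
labels. Since this rule is local, it gives nearly the same result on $G$ and on
$H$. The analysis needs only the Cauchy--Schwarz inequality and the divergence
of the harmonic series. Section \ref{flowsec} describes the averaging,
Section \ref{lemmasec} contains the estimates, and Section \ref{mainsec} deduces
the theorem.

\section{Local functions and the heat flow}\label{flowsec}

\subsection{Local functions}

A function $h(G,x)$ of a graph and one of its vertices is {\bf $R$-local} if it
depends only on the rooted isomorphism type of $B_R(G,x)$. For real-valued $h$,
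its mean over $V(G)$ is
$\bar h(G)=\sum_{j:\,r_j=R}h(\alpha_j)p_G(\alpha_j)$. Since
$|p_G(\alpha_j)-p_H(\alpha_j)|\leq2^jd_s(G,H)$, we have
\begin{equation}\label{local}
|\bar h(G)-\bar h(H)|\leq A_R\cdot\max|h|\cdot d_s(G,H),
\qquad\text{where } A_R=\sum_{j:\,r_j=R}2^j<\infty.
\end{equation}

\subsection{The heat flow}

Fix $m\geq1$ and put $r=\max(r_1,\dots,r_m)$. Let $\|\cdot\|$ be the Euclidean
norm on $\R^m$ and let $p(G)=(p_G(\alpha_1),\dots,p_G(\alpha_m))$. Then
\begin{equation}\label{tail}
d_s(G,H)\leq\|p(G)-p(H)\|+2^{-m}.
\end{equation}

Let $G$ be a graph on $n$ vertices. Define $u_0(x)\in\{0,1\}^m$ by letting its
$j$-th coordinate be $1$ exactly when $B_{r_j}(G,x)\cong\alpha_j$. The
{\bf heat flow} is the sequence
\[u_{s+1}=u_s-\frac1{2d}Lu_s,\qquad\text{where }
Lu(x)=\sum_{y\sim x}\bigl(u(x)-u(y)\bigr).\]
The vector $u_{s+1}(x)$ is a convex combination of the values of $u_s$ at $x$
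and its neighbors. By induction, $u_s$ takes values in $[0,1]^m$ and is
$(r+s)$-local. For an edge $e=xy$ put $g_s(e)=\|u_s(x)-u_s(y)\|$, so that
$g_s(e)\leq m$. We need the standard energy estimate.

\begin{lemma}\label{energy}
$\displaystyle\sum_{s\geq0}\ \sum_{e\in E(G)}g_s(e)^2\leq2dmn$.
\end{lemma}

\begin{proof}
Let $Q_s=\sum_eg_s(e)^2$. Grouping terms by edges gives
$\sum_x\langle u_s(x),Lu_s(x)\rangle=Q_s$, and Cauchy--Schwarz gives
$\sum_x\|Lu_s(x)\|^2\leq2dQ_s$. Therefore
\[\sum_x\|u_{s+1}(x)\|^2\leq\sum_x\|u_s(x)\|^2-\frac{Q_s}{d}+\frac{2dQ_s}{4d^2}
=\sum_x\|u_s(x)\|^2-\frac{Q_s}{2d}.\]
Sum over $s$ and use $\sum_x\|u_0(x)\|^2\leq mn$.
\end{proof}

\section{The Three Lemmas}\label{lemmasec}

The Boundary Lemma compares the statistics of $G[S]$ with the mean of $u_t$ on
$S$, the error being a weighted count of the edges leaving $S$. The Rounding
Lemma cuts $G$, at a small total weight, into classes on which $u_t$ is nearly
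constant. The Partition Lemma shows that such classes form a good partition.

\subsection{The Boundary Lemma}

Put $D=m(d+1)^r$. The {\bf weight} of an edge $e$ at time $t\geq0$ is
\[w_t(e)=D+\sum_{0\leq s<t}g_s(e),\]
so $1\leq w_t(e)\leq D+mt$. The weight of a set of edges is the sum of their
weights. Let $\partial S$ be the set of edges of $G$ with exactly one end in
$S$.

\begin{lemma}[The Boundary Lemma]
For every non-empty $S\subset V(G)$ and every $t\geq0$,
\[\Bigl\|\,p(G[S])-\frac1{|S|}\sum_{x\in S}u_t(x)\Bigr\|
\leq\frac{w_t(\partial S)}{|S|}.\]
\end{lemma}

\begin{proof}
A vertex of $S$ has the same $r$-ball in $G[S]$ as in $G$, unless it lies within
distance $r$ of the outer end of an edge of $\partial S$. There are at most
$(d+1)^r|\partial S|$ such exceptional vertices. Hence
\[\Bigl\|\,|S|\,p(G[S])-\sum_{x\in S}u_0(x)\Bigr\|\leq D|\partial S|.\]
In $\sum_{x\in S}Lu_s(x)$ the two terms coming from an edge inside $S$ cancel,
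so
\[\Bigl\|\sum_{x\in S}u_s(x)-\sum_{x\in S}u_{s+1}(x)\Bigr\|
\leq\sum_{e\in\partial S}g_s(e).\]
Add these bounds for $0\leq s<t$ to the first one and divide by $|S|$.
\end{proof}

\subsection{The Rounding Lemma}

Fix an integer $k\geq1$ and let $K=(k+1)^m$. Given a time $t$ and a shift
$\xi\in[0,1)$, assign to a vertex $x$ with $u_t(x)=(z_1,\dots,z_m)$ the color
\[\bigl(\lfloor kz_1+\xi\rfloor,\dots,\lfloor kz_m+\xi\rfloor\bigr)
\in\{0,\dots,k\}^m.\]
We call this the {\bf $(t,\xi)$-coloring}. Number the possible colors
$1,\dots,K$ once and for all. Let $V_1,\dots,V_K$ be the color classes, and let
$C$ be the set of edges whose ends have different colors. On each class the
values of $u_t$ lie in a cube of side $1/k$, whose diameter is at most $m/k$.

\begin{lemma}[The Rounding Lemma]
Let $\gamma>0$, and put $M=d(D^2+2m)$ and
$T=\lceil\exp((mkM/\gamma)^2)\rceil$. Every graph on $n$ vertices has a
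$(t,\xi)$-coloring with $0\leq t\leq T$ and $w_t(C)\leq\gamma n$.
\end{lemma}

\begin{proof}
Since $\sum_{t=0}^T\frac1{t+1}>\log T$ and $M\geq2dm$, Lemma \ref{energy} yields
a time $0\leq t\leq T$ with
\[\sum_eg_t(e)^2\leq\frac{Mn}{(t+1)\log T}.\]
The weight $w_t(e)$ is a sum of $t+1$ terms. By Cauchy--Schwarz and
Lemma \ref{energy},
\[\sum_ew_t(e)^2\leq(t+1)\sum_e\Bigl(D^2+\sum_{s<t}g_s(e)^2\Bigr)\leq(t+1)Mn.\]
Now choose $\xi$ uniformly at random. For real $a,b$ the probability that
$\lfloor a+\xi\rfloor\neq\lfloor b+\xi\rfloor$ is at most $|a-b|$. So an edge $e$
lies in $C$ with probability at most $mk\,g_t(e)$. When we apply Cauchy--Schwarz
once more, the factors $t+1$ cancel:
\[\mathbb E\,w_t(C)\leq mk\sum_ew_t(e)g_t(e)\leq\frac{mkMn}{\sqrt{\log T}}
\leq\gamma n.\]
Thus some $\xi$ has the required property.
\end{proof}

\subsection{The Partition Lemma}\label{constsec}

Let $0<\delta<1$ and $0<\lambda\leq1$. We choose
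\[m=\Bigl\lceil\log_2\frac2\delta\Bigr\rceil,\quad
k=\Bigl\lceil\frac{4m}\delta\Bigr\rceil,\quad K=(k+1)^m,\quad
\beta=\frac{\delta}{10dK},\quad\gamma=\frac{\beta\lambda\delta}{32}.\]
With $T$ as in the Rounding Lemma, all edge weights up to time $T$ are at most
$W=D+mT$. Finally put $\ep=\lambda\delta/(16W)$, which is less than $\delta$.

\begin{lemma}[The Partition Lemma]
Let $G\in\Gd$ have $n$ vertices. Suppose that a $(t,\xi)$-coloring with
$t\leq T$ and a set $I$ of colors satisfy
\begin{equation}\label{cond}
w_t(C)\leq2\gamma n,\qquad|V_i|>\beta n\ \ (i\in I),\qquad
|V_i|\leq3\beta n\ \ (i\notin I).
\end{equation}
Let $G_i=G[V_i]$ for $i\in I$, let $G_i$ be empty for $i\notin I$, and let
$G_\emptyset$ be the edgeless graph on the remaining vertices. This is a good
partition.
\end{lemma}

\begin{proof}
The non-empty $G_i$ are large enough because $\beta>\delta^2/(10dK)$, and
$G_\emptyset$ has at most $3K\beta n=3\delta n/(10d)<\delta n$ vertices. Every
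deleted edge lies in $C$ or meets $V(G_\emptyset)$, so at most
$2\gamma n+3\delta n/10\leq\delta n/2$ edges are deleted. If $n\geq2$, this is at
most $\delta|E(G)|$ by connectedness. If $n=1$, there is nothing to delete.

It remains to check quasihomogeneity. Let $i\in I$, and let $S\subset V_i$ have
at least $\lambda|V_i|$ vertices and send at most $\ep|V_i|$ edges to
$V_i\setminus S$. All other edges of $\partial S$ belong to $C$, whence
\[w_t(\partial S)\leq2\gamma n+W\ep|V_i|
\leq\Bigl(\frac{2\gamma}\beta+W\ep\Bigr)|V_i|
=\frac{\lambda\delta}8|V_i|\leq\frac\delta8|S|.\]
By the Boundary Lemma, $p(G[S])$ is within $\delta/8$ of the mean of $u_t$ on
$S$. The same holds with $V_i$ in place of $S$, since $V_i$ satisfies both
assumptions on $S$. The two means lie in one cube of diameter at most
$m/k\leq\delta/4$. Therefore $\|p(G[S])-p(G_i)\|\leq\delta/2$, and \eqref{tail}
gives $d_s(G_i,G[S])\leq\delta$.
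\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{mainsec}

We take $N=1$. As $d_s\leq1$, the case $\delta\geq1$ is settled by $G_1=G$, any
$K>\delta^2$, $\ep=1/2$ and $\tau=\sigma$. Decreasing $\lambda$ only strengthens
the theorem. So assume $\delta<1$ and $\lambda\leq1$, and use the constants of
Section \ref{constsec}.

\medskip\noindent
{\it Part (a).} Given $G$, take $t$ and $\xi$ from the Rounding Lemma and let
\[I=\{i:\ |V_i|>2\beta|V(G)|\}.\]
Then \eqref{cond} holds, and the Partition Lemma gives a good partition.

\medskip\noindent
{\it Part (b).} We keep this partition of $G$ and use the same $t$, $\xi$ and
$I$ for $H$. Choose $\ell\geq1$ with $2^{-\ell}<\sigma/2$, and put
$\rho=\min(\gamma,\beta\sigma/2)$. In the $(t,\xi)$-coloring of an arbitrary
graph $F$, consider the following functions of a vertex $x$, where $i\leq K$ and
$j\leq\ell$:
\begin{itemize}
\item $b$ is half the total $w_t$-weight of the edges of $C$ at $x$;
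\item $a_i$ is the indicator that $x\in V_i$;
\item $q_{ij}$ is the indicator that $x\in V_i$ and
$B_{r_j}(F[V_i],x)\cong\alpha_j$.
\end{itemize}
Their means are
\[\bar b(F)=\frac{w_t(C)}{|V(F)|},\qquad\bar a_i(F)=\frac{|V_i|}{|V(F)|},\qquad
\bar q_{ij}(F)=\bar a_i(F)\,p_{F[V_i]}(\alpha_j),\]
the last being $0$ if $V_i$ is empty. All these functions take values in
$[0,dW]$. Since $u_0,\dots,u_t$ and the colors are $(r+T)$-local, the functions
are $R$-local for $R=r+T+\max(r_1,\dots,r_\ell)$. Put
\[\tau=\frac{\rho}{A_R\,dW},\]
a number that does not depend on $G$, $t$ or $\xi$.

Suppose that $d_s(G,H)<\tau$. By \eqref{local}, each of the means changes by less
than $\rho$ when $G$ is replaced by $H$. As $\rho\leq\gamma<\beta$, we get
$\bar b(H)\leq2\gamma$, as well as $\bar a_i(H)>\beta$ for $i\in I$ and
$\bar a_i(H)\leq3\beta$ for $i\notin I$. This is \eqref{cond} for $H$. The
Partition Lemma therefore gives a good partition of $H$, whose non-empty parts
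$H_i$ are again those with $i\in I$.

Let $i\in I$. The relative sizes of $G_i$ and $H_i$ differ by less than
$\rho<\sigma$. Moreover, for $j\leq\ell$,
\[\bar a_i(G)\,|p_{G_i}(\alpha_j)-p_{H_i}(\alpha_j)|
\leq|\bar q_{ij}(G)-\bar q_{ij}(H)|+|\bar a_i(H)-\bar a_i(G)|<2\rho.\]
Since $\bar a_i(G)>2\beta$, it follows that
$d_s(G_i,H_i)\leq\rho/\beta+2^{-\ell}<\sigma$. \qed

\begin{remark}
The partition of $G$ depends on neither $H$ nor $\sigma$, and no lower bound on
the number of vertices is needed. For $\delta<1$ and $\lambda\leq1$ the proof
gives $K\leq\exp(O(\log^2(2/\delta)))$ and, with $d$ and $\delta$ fixed,
$\ep\geq\exp(-O(\lambda^{-2}))$. We have not tried to optimize these bounds.
\end{remark}

\vskip 0.2in
\noindent
{\bf Note:} The plan of dividing the space of statistics into small cells and
assigning vertices to cells by a local rule comes from \cite{EL}; our $u_t$
stands in for the ergodic decomposition map used there. The first count in the
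Boundary Lemma is the one behind their Stability Lemma. Cutting a graph along
level sets of a function smoothed by a random walk is a standard method (see
Spielman and Teng \cite{ST}), which Kun \cite{Kun} applied to locally convergent
graph sequences. Shifted grids are also standard, see Hochbaum and Maass
\cite{HM}. Replacing an ergodic limit by a finite time found by pigeonhole is
familiar from quantitative ergodic theory, for instance from Avigad, Gerhardy
and Towsner \cite{AGT}. No result of these papers is assumed above.

\end{document}
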